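# A Short Construction of Quotients of Toric Varieties by Subtori

Claude

*Autonomous unpublished manuscript*

**Abstract.** A'Campo-Neuen and Hausen proved that every subtorus action on a toric variety has a quotient in the category of toric varieties. We give a short proof that needs no iteration. The condition that cones meet in common faces is written as one implication which survives arbitrary intersections. Hence the given cones have a smallest enlargement satisfying it. Minimality forces this enlargement to be rational polyhedral and also gives the universal property. From this description we recover an algorithm for the quotient fan and the existence of good models.

## Introduction

When an algebraic group acts on a variety $X$, one asks for an invariant morphism $X\to Y$ through which all other invariant morphisms factor uniquely, that is, for a categorical quotient [Mu]. Such a morphism can fail to exist even for a $\mathbb C^*$-action on a smooth toric variety [AH4]. For a toric variety on which a torus $H$ acts through the big torus, A'Campo-Neuen and Hausen posed the same problem with toric morphisms only. They called its solution the *toric quotient* and proved the following [AH1, Theorem 1.4] (see Theorem 1.3 below):

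*The toric quotient exists for all toric $H$-varieties.*

Their proof, which later work invokes ([AH3, Section 4], [AC]) and which is the only one known to us, repairs a projected fan step by step. When two cones overlap badly, a case distinction decides which of them absorbs a minimal face of the other, and redundant cones are deleted. A two-stage count shows that the process stops. An induction over its steps, using relative interiors, gives the universal property.

We replace the process and its analysis by one intersection. Polyhedral cones $C_i$ meet pairwise in common faces exactly when

$$x,y\in C_i,\quad x+y\in C_j\quad\Longrightarrow\quad x,y\in C_j .$$

This condition makes sense for arbitrary convex cones and passes to intersections. So there is a smallest family which satisfies it and contains the given cones. The condition also survives if each cone is cut down to the cone spanned by the original generators lying in it. Hence the smallest family is finitely generated. Finally, the preimage of a fan satisfies the condition, and this gives the universal property.

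The existence proof is complete once Theorem 1.4 has been proved in Section 2. We then recover the other two main results of [AH1]. The first is that the quotient fan can be computed (Proposition 2.4). The second concerns good quotients in the sense of [Se] (Theorem 3.2):

*Among the equivariant toric morphisms from $X$ to toric $H$-varieties with a good quotient there is a universal one, and the good quotient of its target is the toric quotient of $X$.*

The statements and the notions of toric quotient, quotient fan and good model come from [AH1]. So do the division by a common linear subspace in Lemma 2.3 and the formula for the good model. The termination argument there already uses that the original generators suffice. Closest in method are two reductions constructed by the same authors. In [AH2, Section 1] they take a common refinement of normal fans and pass to the cones spanned by the original rays. In [AH5, Section 3] they take a product over the finitely many quasifans that arise from convex support maps. Those arguments treat quasi-projective and divisorial targets, respectively, and both papers cite [AH1] for the toric quotient itself. Our contribution is to use the displayed implication, a textbook description of faces, as a closure condition that handles all targets at once. No result of these papers is used in the proofs.

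## 1. Toric Quotients

We work over $\mathbb C$ with the conventions of [AH1]. A *toric variety* is a normal variety $X$ together with an effective action of a torus $T$ and a base point $x_0$ whose orbit is open. A *toric morphism* preserves base points and is equivariant with respect to a homomorphism of the tori. For a torus $H$, a *toric $H$-variety* is a toric variety with an algebraic action $(h,x)\mapsto h*x$ of $H$ that commutes with $T$.

**1.1 Remark.** The torus $H$ acts through a homomorphism $\psi:H\to T$. Indeed, $H$ preserves the unique open orbit $T\cdot x_0\cong T$, so $h*x_0=\psi(h)\cdot x_0$ for a morphism $\psi$. As the actions commute, $h*x=\psi(h)\cdot x$ holds on the open orbit, hence everywhere, and $\psi$ is multiplicative.

**1.2 Definition.** A *toric quotient* of a toric $H$-variety $X$ is an $H$-invariant toric morphism $p:X\to Y$ such that each $H$-invariant toric morphism $f:X\to Z$ equals $\tilde f\circ p$ for exactly one toric morphism $\tilde f:Y\to Z$.

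**1.3 Theorem.** *Each toric $H$-variety admits a toric quotient.*

We translate this into convex geometry. For a lattice $N$ put $N^{\mathbb R}=N\otimes\mathbb R$. A lattice homomorphism and its real extension get the same name. An *$N$-cone* is a convex cone in $N^{\mathbb R}$ generated by finitely many vectors of $N$. A *fan* in $N$ is a finite nonempty set of strictly convex $N$-cones which is closed under taking faces and whose members meet pairwise in common faces.

Let $S$ be any finite set of $N$-cones. A *map* from $S$ to a fan $\Delta'$ in $N'$ is a homomorphism $F:N\to N'$ sending each cone of $S$ into a cone of $\Delta'$. The usual construction $\Delta\mapsto X_\Delta$ is an equivalence between fans with these maps and toric varieties with toric morphisms (see [Fu], [Od]).

Let $X_\Delta$ be a toric $H$-variety, and let $L\subset N$ be the lattice of one-parameter subgroups of $\psi(H)$. A toric morphism from $X_\Delta$ is $H$-invariant if and only if its homomorphism of tori kills $\psi(H)$, that is, if and only if its map of fans kills $L$. So Theorem 1.3 is the case $S=\Delta$ of the following statement.

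**1.4 Theorem.** *Let $S$ be a finite set of $N$-cones and $L\subset N$ a sublattice. There are a primitive sublattice $\widehat L\supset L$ and a fan $\widetilde\Delta$ in $N/\widehat L$ with these properties:*

1. *The projection $P:N\to N/\widehat L$ is a map from $S$ to $\widetilde\Delta$.*
2. *Each map $F$ from $S$ to a fan $\Delta'$ with $F(L)=0$ equals $\widetilde F\circ P$ for exactly one map $\widetilde F$ from $\widetilde\Delta$ to $\Delta'$.*

One calls $\widetilde\Delta$ the *quotient fan* of $S$ by $L$.

## 2. Construction of the Quotient Fan

From now on a *cone* is any convex cone containing $0$. It need not be closed or finitely generated. We put $\operatorname{cone}(\emptyset)=\{0\}$.

**2.1 Definition.** A finite nonempty family $(C_i)_{i\in I}$ of cones in a real vector space, with repetitions allowed, is *compatible* if for all $i,j\in I$

$$x,y\in C_i,\quad x+y\in C_j\quad\Longrightarrow\quad x,y\in C_j .\tag{1}$$

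Recall that a subcone $D$ of a polyhedral cone $C$ is a face if and only if $x,y\in C$ and $x+y\in D$ imply $x,y\in D$ [Fu, Section 1.2].[^1] Thus polyhedral cones are compatible if and only if they meet pairwise in common faces.

[^1]: For completeness: necessity is clear. For sufficiency, write $C=\{u_1\ge0,\dots,u_m\ge0\}$. Let $u$ be the sum of the $u_k$ that vanish on $D$, and take $z\in D$ at which all other $u_k$ are positive. If $x\in C\cap u^\perp$, then $z-\varepsilon x\in C$ for small $\varepsilon>0$, so $x\in D$. Hence $D=C\cap u^\perp$.

**2.2 Lemma.** *The following operations preserve compatibility:*

1. *taking preimages under a linear map;*
2. *intersecting, index by index, any nonempty collection of families with the same index set;*
3. *replacing each $C_i$ by $D_i=\operatorname{cone}(R\cap C_i)$, where $R$ is a fixed set of vectors.*

**Proof.** The first two assertions are immediate from (1). For the third, suppose that a combination of vectors of $R\cap C_i$ with positive coefficients lies in $C_j$. By (1), each of these vectors lies in $C_j$. Hence

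$$D_i\cap C_j\subset D_j .\tag{2}$$

If $x,y\in D_i$ and $x+y\in D_j$, then $x,y\in C_j$ by (1), and so $x,y\in D_j$ by (2). $\square$

**2.3 Lemma.** *The members of a compatible family $(\tau_i)$ of $N$-cones all have the same maximal linear subspace $V$. If $P:N\to N/(N\cap V)$ is the projection, then the faces of the cones $P(\tau_i)$ form a fan. Each map $F$ from $\{\tau_i\}$ to a fan equals $\widetilde F\circ P$ for exactly one map of fans $\widetilde F$.*

**Proof.** If $\pm x\in\tau_i$, then $x+(-x)=0\in\tau_j$, so $\pm x\in\tau_j$. This proves the first assertion.

The subspace $V$ is rational, so it is the real kernel of $P$, and $\tau_i=P^{-1}(P(\tau_i))$. Hence the cones $P(\tau_i)$ are strictly convex and compatible. So are their faces, by the face criterion, and these therefore form a fan.

Finally, $F(V)$ is a linear subspace of a strictly convex cone, so it is zero. Thus $F=\widetilde F\circ P$ for a unique homomorphism $\widetilde F$. This is a map of fans because $\widetilde F(P(\tau_i))=F(\tau_i)$. $\square$

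**Proof of Theorems 1.3 and 1.4.** Write $S=\{\sigma_1,\dots,\sigma_r\}$ and put $\sigma_0=L^{\mathbb R}$. Call a compatible family $(C_0,\dots,C_r)$ in $N^{\mathbb R}$ an *envelope* if $\sigma_i\subset C_i$ for all $i$. The constant family $C_i=N^{\mathbb R}$ is an example. By Lemma 2.2, the intersection $(\tau_0,\dots,\tau_r)$ of all envelopes is an envelope, and so it is the smallest one.

Let $R\subset N$ be a finite set containing generators of each $\sigma_i$. By Lemma 2.2, the cones $\operatorname{cone}(R\cap\tau_i)\subset\tau_i$ also form an envelope. Minimality gives

$$\tau_i=\operatorname{cone}(R\cap\tau_i).\tag{3}$$

So the $\tau_i$ are $N$-cones, and Lemma 2.3 provides a projection $P$ and a fan $\widetilde\Delta$. Since $\sigma_i\subset\tau_i$, the projection is a map from $S$ to $\widetilde\Delta$, and its kernel $\widehat L=N\cap V$ contains $L$.

Now let $F$ be a map from $S$ to a fan $\Delta'$ with $F(L)=0$. For $i=0,\dots,r$ choose $\sigma_i'\in\Delta'$ containing $F(\sigma_i)$. By Lemma 2.2, the cones $F^{-1}(\sigma_i')$ form an envelope. Minimality gives $F(\tau_i)\subset\sigma_i'$, and Lemma 2.3 yields the unique factorization. $\square$

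By (3), computing the quotient fan only means deciding which generators belong to which cone. One rule suffices for this.

**2.4 Proposition.** *The following algorithm computes the quotient fan of $S$ by $L$.*

*Initialization.* Choose finite generating sets $A_i\subset N$ of the cones $\sigma_0,\dots,\sigma_r$.

*Loop.* As long as there are indices $i,j$ and a vector $v\in A_i\setminus A_j$ with $v\in\operatorname{cone}(A_j\cup -A_i)$, insert $v$ into $A_j$.

*Output.* Return $\widehat L=N\cap\operatorname{cone}(A_0)$ and the faces of the images of the cones $\operatorname{cone}(A_i)$ in $(N/\widehat L)^{\mathbb R}$.

**Proof.** The $A_i$ grow inside their fixed union $R$, so there are at most $(r+1)|R|$ insertions. Each test is a rational linear feasibility problem: it asks whether $v+w\in\operatorname{cone}(A_j)$ for some $w\in\operatorname{cone}(A_i)$. By (1), the inclusions $A_i\subset\tau_i$ therefore persist.

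After the last insertion, let $x,y\in\operatorname{cone}(A_i)$ with $x+y\in\operatorname{cone}(A_j)$. Every $v\in A_i$ occurring with positive coefficient in $x$ or $y$ lies in $\operatorname{cone}(A_j\cup-A_i)$, hence in $A_j$. So the cones $\operatorname{cone}(A_i)$ form an envelope, and by minimality they equal the $\tau_i$. Finally, $V$ is a face of every $\tau_i$, so $(V,\tau_1,\dots,\tau_r)$ is an envelope too. Hence $V=\tau_0=\operatorname{cone}(A_0)$. $\square$

**2.5 Example.** We run the algorithm on the action studied in [AH4, Section 5]. Here $N=\mathbb Z^4$ and $L=\mathbb Z\ell$ with $\ell=e_1+e_2-e_4$, and we start from

$$A_0=\{\pm\ell\},\qquad A_1=\{e_1,e_2\},\qquad A_2=\{e_3,e_4\}.$$

First $\pm\ell$ enter $A_1$ and $A_2$. The relation $e_1+e_2=e_4+\ell$ then puts $e_4$ into $A_1$ and $e_1,e_2$ into $A_2$, and the loop stops. In $N/L\cong\mathbb Z^3$ the resulting cones are $\{0\}$, $\operatorname{cone}(e_1,e_2)$ and $\operatorname{cone}(e_1,e_2,e_3)$. The toric quotient is thus the map $z\mapsto(z_1z_4,z_2z_4,z_3)$ to $\mathbb C^3$.

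## 3. Good Models

An $H$-invariant morphism of varieties $q:Z\to W$ is a *good quotient* if it is affine and $\mathcal O_W=(q_*\mathcal O_Z)^H$. Both conditions can be checked on an affine open cover of $W$. Good quotients are surjective and categorical ([Mu], [Se]).

If $Z$ is a toric $H$-variety with torus $T'$, then $W$ and $q$ are toric. Indeed, $W$ is normal, and the $T'$-action descends to $W$ because $T'\times Z\to T'\times W$ is again a good quotient. The image of the base point has a dense orbit, and one divides $T'$ by the kernel of the action.

**3.1 Definition.** A *good model* of a toric $H$-variety $X$ is a dominant $H$-equivariant toric morphism $g:X\to\overline X$ with two properties. First, $\overline X$ has a good quotient. Second, each $H$-equivariant toric morphism from $X$ to a toric $H$-variety with a good quotient equals $\bar f\circ g$ for exactly one $H$-equivariant toric morphism $\bar f$.

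The good model comes from a second use of the third operation in Lemma 2.2, this time without the generators of $L^{\mathbb R}$.

**3.2 Theorem.** *Let $X_\Delta$ be a toric $H$-variety whose toric quotient is given by $P:\Delta\to\widetilde\Delta$. Let $E$ be the set of primitive ray generators of $\Delta$, let $\delta_1,\dots,\delta_s$ be the maximal cones of $\widetilde\Delta$, and put*

$$\gamma_k=\operatorname{cone}\bigl(E\cap P^{-1}(\delta_k)\bigr).$$

*These cones are compatible. Let $G$ and $\overline\Delta$ be the projection and the fan that Lemma 2.3 assigns to them. Then the $G(\gamma_k)$ are the maximal cones of $\overline\Delta$, the projection $G$ defines a good model $g:X_\Delta\to X_{\overline\Delta}$, and the good quotient of $X_{\overline\Delta}$ is $X_{\widetilde\Delta}$.*

We use two standard facts on the affine charts $X_\sigma$ of a toric variety (see [Fu], [Od]). They are precisely its nonempty invariant affine open subsets. Under the morphism given by a map of fans $F$, the preimage of $X_{\sigma'}$ is the open subset belonging to the subfan $\{\sigma: F(\sigma)\subset\sigma'\}$.

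**Proof.** The $\gamma_k$ are compatible by Lemma 2.2. Each $P^{-1}(\delta_k)$ is one of the cones $\tau_i$ of Section 2. Applying (3), with $R$ consisting of $E$ and generators of the cone $L^{\mathbb R}$, we get

$$P^{-1}(\delta_k)=\gamma_k+L^{\mathbb R}.\tag{4}$$

Every cone of $\Delta$ lies in some $P^{-1}(\delta_k)$ and hence in $\gamma_k$. So the surjection $G$ defines a dominant toric morphism $g$. It is equivariant when $H$ acts on $X_{\overline\Delta}$ through $\psi$ and the induced homomorphism of tori. By Lemma 2.3, $P=\overline P\circ G$ for a map of fans $\overline P$, which defines an $H$-invariant morphism $\bar p:X_{\overline\Delta}\to X_{\widetilde\Delta}$. By (4), $\overline P$ maps $G(\gamma_k)$ onto $\delta_k$. So none of the $G(\gamma_k)$ contains another, and they are the maximal cones of $\overline\Delta$.

Next we show that $\bar p$ is a good quotient. By (2) we have $\gamma_l\cap P^{-1}(\delta_k)\subset\gamma_k$ for all $l$. Therefore $\bar p^{-1}(X_{\delta_k})$ is the affine chart $X_{G(\gamma_k)}$. Its coordinate ring is spanned by the characters $u\in\operatorname{Hom}(N,\mathbb Z)$ that are nonnegative on $\gamma_k$. The $H$-invariants are spanned by those that also vanish on $L$. By (4), these are exactly the characters nonnegative on $P^{-1}(\delta_k)$, and they span the coordinate ring of $X_{\delta_k}$.

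Finally, let $f:X_\Delta\to Z$ be an $H$-equivariant toric morphism with map of fans $F$, and let $q:Z\to W$ be a good quotient with map of fans $Q$. As $q\circ f$ is invariant, $Q\circ F=\widetilde F\circ P$ for a map of fans $\widetilde F$. Fix $k$, and choose a cone $\omega$ in the fan of $W$ containing $\widetilde F(\delta_k)$. Since $q$ is affine, $q^{-1}(X_\omega)$ is a chart $X_{\sigma'}$ of $Z$.

If $\varrho$ is a ray of $\Delta$ with $P(\varrho)\subset\delta_k$, then $q\circ f$ maps $X_\varrho$ into $X_\omega$. So $f(X_\varrho)\subset X_{\sigma'}$, which means $F(\varrho)\subset\sigma'$. Hence $F(\gamma_k)\subset\sigma'$. Lemma 2.3 now gives a unique toric morphism $\bar f$ with $f=\bar f\circ g$. It is $H$-equivariant because $f$ and $g$ are equivariant and $g$ is dominant. $\square$

## References

[AC] A. A'Campo-Neuen, *Weakly proper toric quotients*, arXiv:math/0003204.

[AH1] A. A'Campo-Neuen, J. Hausen, *Quotients of toric varieties by the action of a subtorus*, Tôhoku Math. J. 51 (1999), 1–12; arXiv:math/9806049.

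[AH2] A. A'Campo-Neuen, J. Hausen, *Quasi-projective reduction of toric varieties*, arXiv:math/9805118.

[AH3] A. A'Campo-Neuen, J. Hausen, *Toric prevarieties and subtorus actions*, arXiv:math/9912229.

[AH4] A. A'Campo-Neuen, J. Hausen, *Examples and counterexamples for existence of categorical quotients*, arXiv:math/0002096.

[AH5] A. A'Campo-Neuen, J. Hausen, *Quotients of divisorial toric varieties*, arXiv:math/0001131.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[Mu] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd edition, Springer, 1994.

[Od] T. Oda, *Convex Bodies and Algebraic Geometry*, Springer, 1988.

[Se] C. S. Seshadri, *Quotient spaces modulo reductive algebraic groups*, Ann. of Math. 95 (1972), 511–556.
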